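\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\B}{\mathbf B}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\J}{\mathbf J}
\newcommand{\K}{\mathbf K}
\newcommand{\Lat}{\mathbf L}
\newcommand{\M}{\mathbf M}
\newcommand{\V}{\mathcal V}
\newcommand{\Seq}{\mathfrak S}
\newcommand{\mbt}{\mathbf t}
\newcommand{\mbf}{\mathbf f}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\HSP}{\mathbb{HSP}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Product representation beyond interlacing:\\
default bilattices without distributivity or finite depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

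\begin{document}
\maketitle

\begin{abstract}
Interlaced bilattices can be represented as products of lattices. Default bilattices are not interlaced, but Cabrer, Craig and Priestley obtained a product representation for the variety $\V_n$ generated by the bilattice with $n$ levels of default. We show that both theorems are instances of a single one. A bilattice with a least element in its knowledge order has a product representation, in a sense that allows evidence to be overridden, if and only if it satisfies two simple consequences of interlacing. Distributivity, negation and a bound on the number of levels are all unnecessary. One further identity characterises the bilattices obtained, by explicit formulae, from a single lattice with an overriding operator. We deduce a necessary and sufficient form of the theorem of Cabrer, Craig and Priestley for sequences of arbitrary bounded lattices, and finite equational bases for each $\V_n$ and for the join of all these varieties. The least element can be dispensed with when the further identity holds, but not in general.
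\end{abstract}

\section{Introduction}\label{sec:intro}

The purpose of this paper is to find out which properties of default bilattices are responsible for their product representation, and to prove the representation in the generality that these properties allow.

We first recall the setting. A bilattice carries a knowledge order $\le_k$, with lattice operations $\otimes$ and $\oplus$, a truth order $\le_t$, with lattice operations $\wedge$ and $\vee$, and a negation. It is \emph{interlaced} if all four lattice operations preserve both orders. The interlaced bilattices are, up to isomorphism, the products $\Lat\odot\Lat$, whose elements are the pairs $(a,b)$ from a lattice $\Lat$; one reads $a$ as the evidence for a statement and $b$ as the evidence against it. See \cite{Av,MRS,BJR} for this theorem and \cite{Dav} for its history.

In default reasoning one piece of evidence may override another, and interlacing is lost. The standard models go back to Ginsberg \cite{Gin}. They form a sequence $\K_0,\K_1,\dots$, beginning with the bilattices $\mathcal{FOUR}$ and $\mathcal{SEVEN}$. Using natural duality theory, Cabrer, Craig and Priestley \cite[Theorem~6.1]{CCP} proved that each algebra in $\V_n=\HSP(\K_n)$ is isomorphic to a product $\Seq\odot\Seq$ built from a sequence $\Seq$ of $n+1$ bounded distributive lattices and linking homomorphisms. Their method needs a finitely generated variety. So their theorem does not contain the one for interlaced bilattices, and it does not apply to the variety $\V_\omega$ generated by all the $\K_n$. Nor does it come with an intrinsic condition to take the place of interlacing.

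Other extensions of the classical theorem go in different directions. The duplication framework of Cabrer and Priestley \cite{CP} produces algebras whose universe is a full Cartesian product. The representations of weak interlaced bilattices \cite{Kon,CCKR} retain the monotonicity of $\wedge$ and $\vee$ in the knowledge order, which fails in $\K_1$. Craig, Davey and Haviar \cite{CDH,CDH2} introduced a second family $\J_n$ of default bilattices and, in the absence of a product representation, studied it through dualities.

We shall keep just two consequences of interlacing: that $\oplus$ preserves $\le_t$, and that $x\wedge y$ and $x\vee y$ lie below $x\oplus y$ in $\le_k$. We call the resulting algebras \emph{semi-interlaced}. They include the interlaced bilattices and all members of $\V_\omega$ and of the varieties $\HSP(\J_n)$.

The paper is arranged as follows. Section~\ref{sec:semi} derives the basic properties of semi-interlaced algebras. In Section~\ref{sec:rep} we prove that, when there is a $\le_k$-least element $\bot$, semi-interlacing is necessary and sufficient for a product representation (Theorem~\ref{thm:main}). Section~\ref{sec:default} contains the explicit form of the representation (Theorem~\ref{thm:delta}). It says that one more identity characterises the bilattices of the form
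\[
\{\,(a,b)\in L^2\mid \delta a\le b\text{ and }\delta b\le a\,\},
\]
where $\Lat$ is a lattice with a suitable operator $\delta$, and $\delta a$ is the evidence that $a$ overrides. The knowledge order is coordinatewise and, writing $\sqcup$ for the join of $\Lat$,
\[
(a,b)\le_t(c,d)\iff a\le c\sqcup\delta b\ \text{ and }\ d\le b\sqcup\delta c .
\]
In particular this supplies the intrinsic description of the truth order that was sought in \cite[Section~6]{CCP}. In Section~\ref{sec:seq} we recover the theorem of \cite{CCP}, with distributivity removed and with a converse (Theorem~\ref{thm:seq}). Section~\ref{sec:bases} gives finite equational bases for $\V_n$ and $\V_\omega$ and identifies the products which make up $\V_\omega$ (Theorem~\ref{thm:bases}). Finally, Section~\ref{sec:unb} shows that the explicit representation survives without~$\bot$, while the general one then holds only up to embedding. No duality theory is used.

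\section{Semi-interlaced bilattices}\label{sec:semi}

A \emph{pre-bilattice} is an algebra $\B=(B;\otimes,\oplus,\wedge,\vee)$ for which $(B;\otimes,\oplus)$ and $(B;\wedge,\vee)$ are lattices, with orders $\le_k$ and $\le_t$ respectively. A \emph{bilattice} has in addition an involution $\neg$ which preserves $\le_k$ and reverses $\le_t$. We call $\B$ \emph{pointed} if it has a $\le_k$-least element $\bot$, and \emph{bounded} if it also has a $\le_k$-greatest element $\top$. In classes of pointed or bounded algebras these elements are constants of the language. For universal algebra we refer to \cite{BS}.

To keep them apart from the truth operations, we write $\sqcap$ and $\sqcup$ for the operations of an ordinary lattice. Given lattices $\Lat$ and $\M$, the interlaced pre-bilattice $\Lat\odot\M$ has universe $L\times M$. Its knowledge order is coordinatewise, and $(a,b)\le_t(c,d)$ means that $a\le c$ and $d\le b$.

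The bounded bilattice $\K_n$ has elements $\mbf_i,\mbt_i,\top_i$, for $0\le i\le n$, and $\top_{n+1}=\bot$. Its orders are generated by
\[
\top_{i+1}<_k\mbf_i,\mbt_i<_k\top_i,\qquad
\mbf_i<_t\top_i<_t\mbt_i,\qquad
\mbf_0<_t\dots<_t\mbf_n<_t\bot<_t\mbt_n<_t\dots<_t\mbt_0 .
\]
Negation interchanges $\mbf_i$ and $\mbt_i$ and fixes the remaining elements.

We say that a pre-bilattice or bilattice is \emph{semi-interlaced} if it satisfies
\begin{itemize}
\item[(S1)] $x\le_t y$ implies $x\oplus z\le_t y\oplus z$;
\item[(S2)] $x\wedge y\le_k x\oplus y$ and $x\vee y\le_k x\oplus y$.
\end{itemize}
Both conditions can be written as identities, and both follow from interlacing. Condition (S1) alone gives
\begin{equation}\label{eq:convex}
u\le_t w\le_t v\ \Longrightarrow\ w\le_k u\oplus v,
\end{equation}
since taking $z=u\oplus v$ yields $z\le_t w\oplus z\le_t z$.

In a pointed pre-bilattice we put
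\[
P=\{\,x\mid\bot\le_t x\,\},\qquad N=\{\,x\mid x\le_t\bot\,\},\qquad
\sigma x=x\vee\bot,\qquad \tau x=x\wedge\bot .
\]
Splitting $x$ into $\sigma x$ and $\tau x$ is the usual first step in the interlaced case, as in \cite{Av}. In our setting an element may have many decompositions into a member of $P$ and a member of $N$. Part (iv) of the next lemma is the substitute for uniqueness.

\begin{lem}\label{lem:cones}
Let $\B$ be a pointed semi-interlaced pre-bilattice, and let $a,c\in P$ and $b,d\in N$.
\begin{itemize}
\item[\upshape(i)] $a\oplus c=a\vee c$ and $b\oplus d=b\wedge d$. Hence $\le_k$ agrees with $\le_t$ on $P$ and with $\ge_t$ on $N$, and $(P;\le_k)$ and $(N;\le_k)$ are lattices with join $\oplus$ and zero $\bot$.
\item[\upshape(ii)] $x=\sigma x\oplus\tau x$ for all $x\in B$.
\item[\upshape(iii)] $\sigma(a\oplus b)\le_k a$ and $\tau(a\oplus b)\le_k b$.
\item[\upshape(iv)] $a\oplus b\le_t c\oplus d$ if and only if $a\oplus d\le_k c\oplus b$.
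\end{itemize}
\end{lem}

\begin{proof}
By (S1), $a=a\oplus\bot\le_t a\oplus c$, and likewise $c\le_t a\oplus c$. Also $a\oplus c\le_t(a\vee c)\oplus(a\vee c)=a\vee c$. This and the $\le_t$-dual argument prove (i).

In (ii), the inequality $\le_k$ comes from \eqref{eq:convex} and the reverse inequality from (S2). For (iii), observe that $b\le_t a\oplus b\le_t a$ by (S1). So $\sigma(a\oplus b)\le_t a$ and $b\le_t\tau(a\oplus b)$, and (i) applies.

Now let $x=a\oplus b$ and $y=c\oplus d$. If $x\le_t y$, then (i) and (iii) give $\sigma x\le_k\sigma y\le_k c$ and $\tau y\le_k\tau x\le_k b$. By (ii), $a\oplus d\le_k x\oplus y\le_k c\oplus b$. Conversely, if $a\oplus d\le_k c\oplus b$, then
\[
x\le_t x\oplus c=c\oplus b=y\oplus b\le_t y.\qedhere
\]
\end{proof}

\section{The Product Representation Theorem}\label{sec:rep}

When evidence can be overridden, different pairs may describe the same truth value. We may either identify such pairs or select one of them. We set up both descriptions.

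A \emph{product representation} of a pre-bilattice $\B$ consists of lattices $\Lat$, $\M$ and a surjection $(a,b)\mapsto\pr{a,b}$ from $L\times M$ onto $B$ such that
\begin{itemize}
\item[(P1)] $\pr{a,b}\oplus\pr{c,d}=\pr{a\sqcup c,\,b\sqcup d}$;
\item[(P2)] $\pr{a,b}\le_t\pr{c,d}$ if and only if $\pr{a,d}\le_k\pr{c,b}$.
\end{itemize}
Condition (P2) is analogous to the rule that $a-b\le c-d$ if and only if $a+d\le c+b$. The surjection preserves both orders of $\Lat\odot\M$. If it is injective then it is an isomorphism, and we have a product representation in the classical sense.

Next let $\Lat$ and $\M$ be lattices with zero, and let $\rho$ be a self-map of $\Lat\odot\M$ such that
\begin{itemize}
\item[(R1)] $\rho$ preserves $\le_t$;
\item[(R2)] $\rho(u\oplus v)=\rho(\rho(u)\oplus v)$;
\item[(R3)] $\rho$ fixes all pairs $(a,0)$ and $(0,b)$.
\end{itemize}
We think of $\rho$ as discarding overridden evidence; (R2) has the form of Plott's path independence law for choice functions \cite{Plo}. Taking $v=(0,0)$ shows that $\rho$ is idempotent. On the image of $\rho$ we define
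\[
x\star_\rho y=\rho(x\star y)\qquad\text{for }\star\in\{\wedge,\vee,\oplus\}.
\]
The image of an idempotent order-preserving self-map of a lattice is a lattice in the induced order; its non-empty finite joins and meets are found by applying the map to those of the original lattice. So $\wedge_\rho$ and $\vee_\rho$ are the lattice operations for the restriction of $\le_t$. By (R2), $\oplus_\rho$ is a join-semilattice operation with zero $(0,0)$, and $\rho$ is a homomorphism from $\oplus$ to $\oplus_\rho$. We call $\rho$ a \emph{reduction} if this semilattice is a lattice, as it must be when it is finite. We then have a pointed pre-bilattice $\Lat\odot_\rho\M$.

\begin{thm}[Product Representation Theorem]\label{thm:main}
For a pointed pre-bilattice $\B$ the following are equivalent:
\begin{itemize}
\item[\upshape(1)] $\B$ is semi-interlaced;
\item[\upshape(2)] $\B$ has a product representation;
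\item[\upshape(3)] $\B\cong\Lat\odot_\rho\M$ for some lattices $\Lat$, $\M$ with zero and some reduction $\rho$.
\end{itemize}
The triple $(\Lat,\M,\rho)$ is unique up to isomorphism, and $\B$ is interlaced if and only if $\rho$ is the identity. If $\B$ is a bilattice, we may take $\Lat=\M$, with negation interchanging the coordinates.
\end{thm}

\begin{proof}
Assume (1), and let $\Lat=(P;\le_k)$ and $\M=(N;\le_k)$. By Lemma~\ref{lem:cones}, the map $r(a,b)=a\oplus b$ is a product representation. This gives (2). The map $s(x)=(\sigma x,\tau x)$ from $\B$ to $\Lat\odot\M$ preserves $\le_t$, and $r\circ s$ is the identity. Since $r$ preserves $\le_t$ and $\oplus$, the map $\rho=s\circ r$ satisfies (R1) and (R2), and (R3) is clear. Moreover $s$ is a $\le_t$-isomorphism onto the image of $\rho$, and $s(x\oplus y)=\rho(s(x)\oplus s(y))$. So $\rho$ is a reduction and (3) holds.

Assume (2). If $\pr{a,d}\le_k\pr{c,b}$, then $\pr{a\sqcup e,d\sqcup f}\le_k\pr{c\sqcup e,b\sqcup f}$ by (P1). In view of (P2), this is (S1). Let $x=\pr{a,b}$ and $y=\pr{c,d}$. In the truth order, $x\wedge y$ and $x\vee y$ lie between $u=\pr{a\sqcap c,b\sqcup d}$ and $v=\pr{a\sqcup c,b\sqcap d}$. As $u\oplus v=x\oplus y$, condition (S2) follows from \eqref{eq:convex}.

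Assume (3). Conditions (S1) and (S2) hold in $\Lat\odot\M$. The first passes to $\Lat\odot_\rho\M$ by (R1), and the second because $\rho$ is a homomorphism from $\oplus$ to $\oplus_\rho$.

In $\Lat\odot_\rho\M$ we have $P=L\times\{0\}$ and $N=\{0\}\times M$, the maps $\sigma$ and $\tau$ are the projections onto these sets, and $(a,0)\oplus_\rho(0,b)=\rho(a,b)$. So the construction of the first paragraph recovers $(\Lat,\M,\rho)$, which proves uniqueness.

If $\B$ is interlaced, then $a=\sigma a\le_k\sigma(a\oplus b)\le_k a$ for $a\in P$ and $b\in N$, and likewise $\tau(a\oplus b)=b$. Thus $\rho$ is the identity. The converse is clear. Finally, a negation restricts to an isomorphism from $(P;\le_k)$ to $(N;\le_k)$, and $s(\neg x)=(\neg\tau x,\neg\sigma x)$. This gives the last assertion.
\end{proof}

\begin{ex}\label{ex:J}
Let $\Lat=\M$ be the chain $0<1<\dots<n+1$. Put $\rho(a,b)=(1,1)$ if $a$ and $b$ are both non-zero, and let $\rho$ fix all other pairs. Conditions (R1)--(R3) are immediate. Write $\mbt_i=(n+1-i,0)$ and $\mbf_i=(0,n+1-i)$ for $0\le i\le n$, and $\top=(1,1)$. The knowledge lattice consists of the chain of the $\mbt_i$ and the chain of the $\mbf_i$, with $\bot$ and $\top$ adjoined, and the truth order is
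\[
\mbf_0<_t\dots<_t\mbf_n<_t\bot,\top<_t\mbt_n<_t\dots<_t\mbt_0 .
\]
This is the bilattice $\J_n$ of \cite{CDH}. Since (S1) and (S2) are identities, Theorem~\ref{thm:main} applies to every member of $\HSP(\J_n)$.
\end{ex}

A reduction determines $\otimes$, but only through the knowledge order. Indeed $\otimes$ is not a term in the other operations: the subset $\{\bot,\mbf_0,\mbt_0,\top_0\}$ of $\K_1$ is closed under all of them but not under $\otimes$. We now describe a class in which every operation is given by a formula.

\section{Products over default lattices}\label{sec:default}

A \emph{default lattice} is an algebra $\Lat=(L;\sqcap,\sqcup,\delta,\ominus,0)$ consisting of a lattice with zero, a unary operation $\delta$ and a binary operation $\ominus$, such that
\begin{itemize}
\item[(D1)] $\delta(a\sqcup b)=\delta a\sqcup\delta b$ and $\delta a\le a$;
\item[(D2)] $a\ominus b\le c$ if and only if $a\le c\sqcup\delta b$;
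\item[(D3)] $a\le c\sqcup\delta a$ implies $a\le c$.
\end{itemize}
Here $\delta b$ is the evidence overridden by $b$, and $a\ominus b$ is the part of $a$ that survives $b$. By (D2), $\ominus$ is determined by $\delta$, and $a\ominus b\le a$. Condition (D3), which says that no evidence overrides itself, amounts to $a\ominus a=a$. More generally,
\begin{equation}\label{eq:survive}
\delta b\le\delta a\ \Longrightarrow\ a\ominus b=a .
\end{equation}
Default lattices form a variety, because (D2) is equivalent to the conjunction of $a\le(a\ominus b)\sqcup\delta b$, $(c\sqcup\delta b)\ominus b\le c$ and $a\ominus b\le(a\sqcup c)\ominus b$. On a dual Heyting algebra, (D1) and (D3) are the order duals of the laws for a strong L\"ob modality; see \cite{Lit}. We do not assume distributivity.

Given a default lattice $\Lat$, let
\[
A=\{\,(a,b)\in L^2\mid\delta a\le b\text{ and }\delta b\le a\,\},
\qquad
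\pr{a,b}=(a\sqcup\delta b,\ b\sqcup\delta a).
\]
By (D1), $A$ is a sublattice of $L^2$ containing the diagonal, $\pr{a,b}$ is the least member of $A$ above $(a,b)$, and the map $(a,b)\mapsto\pr{a,b}$ preserves joins. We define $\Lat\odot_\delta\Lat$ to be $A$ with the coordinatewise order as $\le_k$, with $\neg(a,b)=(b,a)$, and with
\begin{equation}\label{eq:truth}
(a,b)\le_t(c,d)\iff a\le c\sqcup\delta b\ \text{ and }\ d\le b\sqcup\delta c .
\end{equation}

In any bilattice put $\pi_z(x)=x\vee(x\otimes\neg x)\vee z$. We call a semi-interlaced bilattice \emph{additive} if it satisfies
\begin{itemize}
\item[(S3)] $\pi_z(x\oplus y)=\pi_z(x)\oplus\pi_z(y)$ whenever $\neg z=z\le_k x,y$.
\end{itemize}
This becomes an identity if we put $z=w\oplus\neg w$ and replace $x$ and $y$ by $x\oplus z$ and $y\oplus z$.

\begin{prop}\label{prop:construct}
Let $\Lat$ be a default lattice. Then $\Lat\odot_\delta\Lat$ is a pointed additive bilattice, and $(a,b)\mapsto\pr{a,b}$ is a product representation of it. For all $a,b,c,d\in L$,
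\begin{equation}\label{eq:ops}
\begin{aligned}
\pr{a,b}\vee\pr{c,d}&=\pr{(a\ominus b)\sqcup(c\ominus d),\ b\sqcap d},\\
\pr{a,b}\wedge\pr{c,d}&=\pr{a\sqcap c,\ (b\ominus a)\sqcup(d\ominus c)}.
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
The right-hand side of \eqref{eq:truth} defines a reflexive relation $\preccurlyeq$ on the whole of $L^2$, and interchanging coordinates reverses this relation.

Suppose that $(a,b)\preccurlyeq(c,d)\preccurlyeq(e,f)$. From $c\le e\sqcup\delta d$ and $d\le b\sqcup\delta c$ we obtain, by (D1), $c\le e\sqcup\delta b\sqcup\delta c$ and $d\le b\sqcup\delta e\sqcup\delta d$. So (D3) gives
\begin{equation}\label{eq:middle}
c\le e\sqcup\delta b\quad\text{and}\quad d\le b\sqcup\delta e .
\end{equation}
Hence $a\le c\sqcup\delta b\le e\sqcup\delta b$ and $f\le d\sqcup\delta e\le b\sqcup\delta e$. Thus $\preccurlyeq$ is transitive. When $(e,f)=(a,b)\in A$, \eqref{eq:middle} says that $c\le a$ and $d\le b$. By symmetry, $\preccurlyeq$ is antisymmetric on $A$. Directly from the definitions, $(a,b)\preccurlyeq\pr{a,b}\preccurlyeq(a,b)$. Therefore $\le_t$ is a partial order on $A$, and
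\[
\pr{a,b}\le_t\pr{c,d}\iff(a,b)\preccurlyeq(c,d)\iff\pr{a,d}\le_k\pr{c,b}.
\]

Let $g=(a\ominus b)\sqcup(c\ominus d)$. By (D2), $(g,b\sqcap d)$ is a $\preccurlyeq$-upper bound of $(a,b)$ and $(c,d)$. If $(e,f)$ is any such upper bound, then (D2) gives $g\le e$ and $f\ominus e\le b\sqcap d$, whence $(g,b\sqcap d)\preccurlyeq(e,f)$. This proves the formula for $\vee$, and negation gives the one for $\wedge$. We have a pointed bilattice satisfying (P1) and (P2), and it is semi-interlaced by Theorem~\ref{thm:main}.

For (S3), let $x=(a,b)\in A$ and $m=a\sqcap b$. Since $\delta b\le m\le a$, we have $(a\ominus b)\sqcup m=a$, and so
\begin{equation}\label{eq:half}
x\vee(x\otimes\neg x)=\pr{a,m}.
\end{equation}
If $z=(e,e)\le_k x$, then $e\le m\le a$. Now \eqref{eq:ops} and \eqref{eq:survive} give
\begin{equation}\label{eq:pi}
\pi_z(x)=\pr{(a\ominus m)\sqcup e,\,e}=\pr{a,e}.
\end{equation}
Hence $\pi_z$ preserves $\oplus$ above $z$.
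\end{proof}

The converse recovers $\Lat$ on the cone $P$. A precedent for rebuilding an algebra from some of the pairs in a cone is the equivalence between odd Sugihara monoids and relative Stone algebras due to Galatos and Raftery \cite{GR}.

\begin{thm}[Product representation, explicit form]\label{thm:delta}
For a pointed bilattice $\B$ the following are equivalent:
\begin{itemize}
\item[\upshape(1)] $\B$ is additive;
\item[\upshape(2)] $\B$ is semi-interlaced and $\pi_\bot$ preserves $\oplus$;
\item[\upshape(3)] $\B\cong\Lat\odot_\delta\Lat$ for some default lattice $\Lat$.
\end{itemize}
The assignment $\Lat\mapsto\Lat\odot_\delta\Lat$ is a categorical equivalence between the variety of default lattices and the variety of pointed additive bilattices.
\end{thm}

\begin{proof}
Clearly (1) implies (2), and (3) implies (1) by Proposition~\ref{prop:construct}. Assume (2) and write $\pi$ for $\pi_\bot$. On the lattice $(P;\le_k)$, in which $\sqcup=\oplus$ and $\sqcap=\wedge$, define
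\[
\delta a=\pi(\neg a),\qquad a\ominus b=\sigma(a\oplus\neg b).
\]
Call the resulting algebra $\Lat$.

\medskip\noindent
\textbf{Claim 1:} $\pi x$ is the greatest element of $P$ below $x$ in $\le_k$, and $\pi(c\oplus\neg b)=c\sqcup\delta b$ for $b,c\in P$.

Certainly $\pi x\in P$, and $\pi x\le_k x$ by (S2). For $a\in P$ we have $a\le_t\pi a$, and so $\pi a=a$ by Lemma~\ref{lem:cones}(i). Both statements now follow because $\pi$ preserves $\oplus$.

\medskip\noindent
\textbf{Claim 2:} $\Lat$ is a default lattice.

The map $\delta$ preserves $\oplus$. Since $\neg a\le_t\bot$, we have $\delta a=(a\otimes\neg a)\vee\bot\le_k a$ by (S2). This is (D1). By Claim~1 and Lemma~\ref{lem:cones}(iv),
\[
a\le c\sqcup\delta b\iff a\le_k c\oplus\neg b\iff a\oplus\neg b\le_t c\iff a\ominus b\le c,
\]
which is (D2). Suppose that $a\le c\sqcup\delta a$. Then $\delta a\le c\sqcup\delta\delta a$, so $a\le c\sqcup\delta\delta a$, that is, $a\ominus\delta a\le c$. But $\delta a\le_k\neg a$, so $a\oplus\neg\delta a=a$ and $a\ominus\delta a=a$. This proves (D3).

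\medskip\noindent
\textbf{Claim 3:} $\Phi(x)=(\pi x,\pi\neg x)$ defines an isomorphism from $\B$ to $\Lat\odot_\delta\Lat$.

By Claim~1, $\Phi(a\oplus\neg b)=\pr{a,b}$ for $a,b\in P$. Every element of $B$ has the form $a\oplus\neg b$, so the image of $\Phi$ is $A$. Since $\sigma x\le_k\pi x\le_k x$ and $\tau x\le_k\neg\pi\neg x\le_k x$, we have $x=\pi x\oplus\neg\pi\neg x$. So $\Phi$ is injective. It preserves $\oplus$ and $\neg$, and hence is a $\le_k$-isomorphism. By Lemma~\ref{lem:cones}(iv) and (P2) it is also a $\le_t$-isomorphism.

\medskip
This proves (3). Both constructions are given by terms, so they are functors and $\Phi$ is natural. Finally, for any default lattice $\Lat$, equations \eqref{eq:ops} and \eqref{eq:pi} give $\sigma\pr{a,b}=\pr{a\ominus b,0}$ and $\pi\neg\pr{a,0}=\pr{\delta a,0}$. Hence $a\mapsto\pr{a,0}=(a,\delta a)$ is a natural isomorphism from $\Lat$ onto the default lattice constructed from $\Lat\odot_\delta\Lat$.
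\end{proof}

Since $A$ lies between the diagonal and $L^2$, the bilattice $\Lat\odot_\delta\Lat$ is bounded exactly when $\Lat$ has a top element $1$, and its knowledge lattice satisfies the same lattice identities as $\Lat$. The reduction that Theorem~\ref{thm:main} associates with it is $\rho(a,b)=(a\ominus b,b\ominus a)$.

\begin{ex}\label{ex:default}
(a) Any lattice with zero is a default lattice with $\delta a=0$ and $a\ominus b=a$. The product is then $\Lat\odot\Lat$.

(b) Let $L$ be a chain with zero, and let $\delta$ be order-preserving, with $\delta0=0$ and $\delta a<a$ for $a\ne0$. We obtain a default lattice in which $a\ominus b$ is $0$ if $a\le\delta b$ and is $a$ otherwise. For instance, the real unit interval with $\delta a=a/2$ models a continuous scale of priorities.

(c) Let $\C_n$ be the chain $1=e_0>e_1>\dots>e_{n+1}=0$, with $\delta e_i=e_{i+1}$ for $i\le n$. The elements of $\C_n\odot_\delta\C_n$ are $\bot$ and, for $0\le i\le n$,
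\[
\top_i=(e_i,e_i),\qquad \mbt_i=(e_i,e_{i+1}),\qquad \mbf_i=(e_{i+1},e_i).
\]
By \eqref{eq:truth}, the elements strictly above $\mbt_i$, $\top_i$ and $\bot$ in the truth order are the $\mbt_j$ with $j<i$, $j\le i$ and $j\le n$ respectively. Also $\mbf_i\le_t x$ if and only if $x\le_k\top_i$ or $x$ is some $\mbt_j$. So $\C_n\odot_\delta\C_n\cong\K_n$, and Theorem~\ref{thm:delta} applies throughout $\V_\omega$.

(d) Priorities may be partially ordered. Let $L$ be the lattice of down-sets of a finite poset, let $\delta a$ be $a$ with its maximal elements removed, and let $a\ominus b$ be the down-set generated by $a\setminus\delta b$. This is a default lattice.
\end{ex}

\section{Default sequences without distributivity}\label{sec:seq}

We need some standard facts \cite[Chapter~III]{Gra}. An element $e$ of a lattice is \emph{neutral} if $\{e,x,y\}$ generates a distributive sublattice for all $x$ and $y$; this can be expressed by an identity in $e,x,y$. The maps $x\mapsto x\sqcap e$ and $x\mapsto x\sqcup e$ are then lattice homomorphisms which jointly separate points. A complemented neutral element of a bounded lattice is \emph{central}. Such an element $e$ has a unique complement $e^*$, and $a\le c\sqcup e$ if and only if $a\sqcap e^*\le c$.

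By a \emph{central $n$-default sequence} we mean a sequence
\[
\Seq=\Lat_0\xrightarrow{\ h_1\ }\Lat_1\xrightarrow{\ h_2\ }\cdots\xrightarrow{\ h_n\ }\Lat_n
\]
of bounded lattices, possibly trivial, and bound-preserving homomorphisms whose values are central. When the $\Lat_i$ are distributive these are the $n$-default sequences of \cite{CCP}. We define $\Seq\odot\Seq$ by the coordinate formulae of \cite[Section~6]{CCP}. Thus its elements are the pairs $(a,b)$ of members of $\Pi=L_0\times\dots\times L_n$ such that $h_i(a_{i-1}\sqcup b_{i-1})\le a_i\sqcap b_i$ for $1\le i\le n$. The knowledge operations and bounds are coordinatewise, $\neg(a,b)=(b,a)$, and $x\wedge y=\neg(\neg x\vee\neg y)$. Lastly $(a,b)\vee(c,d)=(p,q)$, where $p_0=a_0\sqcup c_0$, $q_0=b_0\sqcap d_0$ and
\begin{equation}\label{eq:rec}
\begin{aligned}
p_i&=\bigl(a_i\sqcap h_i(b_{i-1})^*\bigr)\sqcup\bigl(c_i\sqcap h_i(d_{i-1})^*\bigr)\sqcup h_i(p_{i-1}\sqcup q_{i-1}),\\
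q_i&=(b_i\sqcap d_i)\sqcup h_i(p_{i-1}\sqcup q_{i-1}).
\end{aligned}
\end{equation}

To recognise these algebras we use the term $\partial x=(x\vee\bot)\otimes(x\wedge\bot)$, which appears in \cite[Section~2]{CCP} as the means of passing from $\top_i$ to $\top_{i+1}$. Consider the following equational conditions on a pointed bilattice:
\begin{itemize}
\item[(H1)] $x\otimes y\le_k x\vee y$;
\item[(H2)] $\neg\partial x=\partial x$;
\item[(H3)] $\partial x$ is neutral in the knowledge lattice.
\end{itemize}
Their counterparts for a default lattice are
\begin{itemize}
\item[(L1)] $\delta(a\sqcap b)=\delta a\sqcap\delta b$;
\item[(L2)] $(a\ominus b)\sqcap\delta b\le\delta a$;
\item[(L3)] $\delta a$ is neutral.
\end{itemize}
By (D2) we have $(a\ominus b)\ominus b=a\ominus b$. So (L2) implies
\begin{equation}\label{eq:L2}
(a\ominus b)\sqcap\delta b\le\delta(a\ominus b).
\end{equation}

\begin{lem}\label{lem:transfer}
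Let $\Lat$ be a default lattice. Then $\partial(a,a)=(\delta a,\delta a)$ in $\Lat\odot_\delta\Lat$, and this bilattice satisfies {\upshape(H1)--(H3)} if and only if $\Lat$ satisfies {\upshape(L1)--(L3)}.
\end{lem}

\begin{proof}
Put $u=a\ominus b$ and $v=b\ominus a$. By \eqref{eq:ops},
\begin{equation}\label{eq:partial}
\partial\pr{a,b}=\pr{u,0}\otimes\pr{0,v}=(u\sqcap\delta v,\ \delta u\sqcap v).
\end{equation}
Taking $a=b$ gives the first assertion.

Assume (H1)--(H3). Restricting (H3) to the diagonal gives (L3). Since $\pr{0,a}\vee\pr{0,b}=\pr{0,a\sqcap b}$, the first coordinate of (H1) gives $\delta a\sqcap\delta b\le\delta(a\sqcap b)$, and so (L1) holds. By (H2) and \eqref{eq:partial}, $u\sqcap\delta v\le\delta u\le\delta a$. From $b\le v\sqcup\delta a$ we get $\delta b\le\delta v\sqcup\delta a$. By (L3),
\[
u\sqcap\delta b\le(u\sqcap\delta v)\sqcup(u\sqcap\delta a)\le\delta a,
\]
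which is (L2).

Now assume (L1)--(L3). By \eqref{eq:L2}, $u\sqcap\delta v\le u\sqcap\delta b\le\delta u$. Hence $u\sqcap\delta v=\delta u\sqcap\delta v=\delta(u\sqcap v)$. By symmetry both coordinates in \eqref{eq:partial} equal this neutral element, so (H2) and (H3) hold. For (H1), let $(a,b),(c,d)\in A$ and $g=(a\ominus b)\sqcup(c\ominus d)$. The second coordinate of $(a,b)\vee(c,d)$ lies above $b\sqcap d$, and by (L1) and (L3) the first is
\[
g\sqcup\delta(b\sqcap d)=(g\sqcup\delta b)\sqcap(g\sqcup\delta d)\ge a\sqcap c.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:seq}
The algebras isomorphic to $\Seq\odot\Seq$, for some central $n$-default sequence $\Seq$, are exactly the bounded bilattices satisfying {\upshape(S1)--(S3)}, {\upshape(H1)--(H3)} and $\partial^{n+1}\top=\bot$. The lattices in $\Seq$ can be taken to be sublattices of the knowledge lattice.
\end{thm}

\begin{proof}
Let $\Seq$ be given. Define $\delta$ on $\Pi$ by $(\delta a)_0=0$ and $(\delta a)_i=h_i(a_{i-1})$. This is a lattice endomorphism with central values, and $\delta^{n+1}$ is constantly $0$. The set
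\[
L(\Seq)=\{\,a\in\Pi\mid\delta a\le a\,\}
\]
is a bounded sublattice closed under $\delta$. Its least member above a given $w\in\Pi$ is $\overline w=w\sqcup\delta w\sqcup\dots\sqcup\delta^nw$. For $a,b\in L(\Seq)$ let $a\ominus b=\overline w$, where $w=a\sqcap(\delta b)^*$. Then (D1), (D2), (L1) and (L3) hold. If $a\le c\sqcup\delta a$ in $L(\Seq)$, then by induction $a\le c\sqcup\delta^ja$ for all $j$, and this gives (D3). Since $\overline w\le w\sqcup\delta a$ and $w\sqcap\delta b=0$, neutrality gives (L2). We obtain a default lattice $\Lat(\Seq)$ satisfying (L1)--(L3).

The universe of $\Seq\odot\Seq$ is defined by $\delta(a\sqcup b)\le a\sqcap b$, so it is the universe $A$ of $\Lat(\Seq)\odot_\delta\Lat(\Seq)$. The recursion \eqref{eq:rec} computes the least member of $A$ above
\[
\bigl((a\sqcap(\delta b)^*)\sqcup(c\sqcap(\delta d)^*),\ b\sqcap d\bigr),
\]
and so does the formula for $\vee$ in \eqref{eq:ops}. Hence the two algebras coincide. The stated conditions follow from Proposition~\ref{prop:construct} and Lemma~\ref{lem:transfer}.

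Conversely, by Theorem~\ref{thm:delta} and Lemma~\ref{lem:transfer}, a bounded bilattice satisfying the conditions is isomorphic to $\Lat\odot_\delta\Lat$, where $\Lat$ is bounded and satisfies (L1)--(L3) and $\delta^{n+1}1=0$. The elements $e_i=\delta^i1$ are neutral. Let
\[
L_i=\{\,a\in L\mid e_{i+1}\le a\le e_i\,\}\qquad(0\le i\le n).
\]
These lattices embed diagonally in the knowledge lattice. The map $\delta$ restricts to a bound-preserving homomorphism $h_i\colon\Lat_{i-1}\to\Lat_i$. For $a\in L_{i-1}$, the element $(e_i\ominus a)\sqcup e_{i+1}$ is a complement of $\delta a$ in $\Lat_i$, by (D2), (L2) and (L3). So we have a central $n$-default sequence $\Seq$. It remains to show that $\Lat\cong\Lat(\Seq)$.

Define $\psi\colon L\to\Pi$ by $\psi(a)_i=(a\sqcap e_i)\sqcup e_{i+1}$. By neutrality $\psi$ is a lattice homomorphism. By (D1) and (L1) it commutes with $\delta$, and hence it maps into $L(\Seq)$.

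Suppose that $\psi(a)=\psi(b)$. We have $a\sqcap e_{n+1}=b\sqcap e_{n+1}$. If $a\sqcap e_{i+1}=b\sqcap e_{i+1}$, then $a\sqcap e_i$ and $b\sqcap e_i$ have the same meet and the same join with $e_{i+1}$, and so are equal. By downward induction, $a=b$.

Finally let $(a_0,\dots,a_n)\in L(\Seq)$ and put $u_i=a_i\ominus e_i$. Then $u_i\sqcup e_{i+1}=a_i$. So $\psi(u_i)_i=a_i$, while $\psi(u_i)_j$ is the zero of $\Lat_j$ for $j<i$. By \eqref{eq:L2}, $u_i\sqcap e_{i+1}\le\delta u_i$. Hence, by induction on $j>i$,
\[
\psi(u_i)_j\le\psi(\delta u_i)_j=h_j\bigl(\psi(u_i)_{j-1}\bigr)\le h_j(a_{j-1})\le a_j .
\]
Therefore $\psi(u_0\sqcup\dots\sqcup u_n)=(a_0,\dots,a_n)$. Thus $\psi$ is a lattice isomorphism onto $L(\Seq)$ which commutes with $\delta$, and by (D2) it preserves $\ominus$.
\end{proof}

For $n=0$ the algebras in Theorem~\ref{thm:seq} are the products $\Lat\odot\Lat$ with $\Lat$ an arbitrary bounded lattice. For general $n$, the chain $\C_n$ satisfies (L1)--(L3); for (L2), note that $a\ominus b\ne0$ forces $a>\delta b$ and so $\delta a\ge\delta b$. Hence every member of $\V_n$ satisfies the identities of the theorem. Its knowledge lattice is distributive, and we recover \cite[Theorem~6.1]{CCP}.

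Theorem~\ref{thm:delta} goes beyond default sequences even for finite algebras with a distributive knowledge lattice. In Example~\ref{ex:default}(d), take the poset with two incomparable elements above a third; then (L1) fails.

\section{Equational bases for the varieties of default bilattices}\label{sec:bases}

We now treat $\V_\omega=\HSP\{\,\K_n\mid n\ge0\,\}$. In this section default lattices have a top element $1$, regarded as a constant. Conditions (H3) and (L3) are automatic in the presence of distributivity.

\begin{lem}\label{lem:SI}
Let $\Lat$ be a subdirectly irreducible distributive default lattice satisfying {\upshape(L1)} and {\upshape(L2)}. Then $\Lat$ is a chain, and $\delta b$ is the lower cover of $b$ for every $b\ne0$.
\end{lem}

\begin{proof}
For $c\in L$ let $\theta_c=\{\,(a,b)\mid a\sqcup c=b\sqcup c\,\}$. By distributivity this is a lattice congruence. It respects $\delta$, since $\delta a\sqcup c=\delta(a\sqcup c)\sqcup c$. It also respects $\ominus$: the element $(a\ominus b)\sqcup c$ is the least $e\ge c$ with $a\le e\sqcup\delta b$, and so depends only on $a\sqcup c$ and $\delta b\sqcup c$.

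\medskip\noindent
\textbf{Claim 1:} If $c\sqcap d=0$, then $c=0$ or $d=0$.

We have $\theta_c\cap\theta_d=\theta_{c\sqcap d}$, and $\theta_c$ is the equality relation exactly when $c=0$. Now use subdirect irreducibility.

\medskip\noindent
\textbf{Claim 2:} For all $a$ and $b$, either $a\le\delta b$ or $\delta b\le\delta a$.

Let $u=a\ominus b$ and $v=(\delta b)\ominus a$. By \eqref{eq:L2}, $u\sqcap v\le u\sqcap\delta b\le\delta u\le\delta a$. Using \eqref{eq:L2} again, $u\sqcap v\le v\sqcap\delta a\le\delta v$. So $u\sqcap v\le\delta(u\sqcap v)$ by (L1), and $u\sqcap v=0$ by (D3). By Claim~1, $u=0$ or $v=0$, as required.

\medskip\noindent
\textbf{Claim 3:} $\delta$ is injective on $L\setminus\{0\}$.

Write $a\equiv b$ if $\delta a=\delta b$ and $a,b$ are both zero or both non-zero. By Claim~1, (D1) and (L1), this is a lattice congruence, and it plainly respects $\delta$. By \eqref{eq:survive} and Claim~2, $a\ominus b$ is $a$ if $\delta b\le\delta a$ and is $0$ otherwise. So $\equiv$ respects $\ominus$. Choose a pair $a<b$ in the least non-trivial congruence of $\Lat$. Since $(a,b)\notin\theta_a$, we must have $a=0$. Then $a\not\equiv b$, and so $\equiv$ is the equality relation.

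\medskip
By Claim~2 the image of $\delta$ is a chain. By Claims~1 and~3, $L\setminus\{0\}$ is a sublattice which $\delta$ embeds in this chain. So $L$ is a chain. If $b\ne0$, then $\delta b<b$ by (D3). If $0\ne a<b$, then $\delta a<\delta b$, so $a\le\delta b$ by Claim~2.
\end{proof}

\begin{thm}\label{thm:bases}
For a bounded bilattice $\B$ the following are equivalent:
\begin{itemize}
\item[\upshape(1)] $\B\in\V_\omega$;
\item[\upshape(2)] $\B$ has a distributive knowledge lattice and satisfies {\upshape(S1)--(S3)}, {\upshape(H1)} and {\upshape(H2)};
\item[\upshape(3)] $\B\cong\Lat\odot_\delta\Lat$ for a bounded distributive default lattice $\Lat$ satisfying {\upshape(L1)} and {\upshape(L2)}.
\end{itemize}
Within $\V_\omega$, the variety $\V_n$ is defined by the identity $\partial^{n+1}\top=\bot$.
\end{thm}

\begin{proof}
The equivalence of (2) and (3) comes from Theorem~\ref{thm:delta} and Lemma~\ref{lem:transfer}. Each $\K_n$ satisfies (3), and (2) is equational, so (1) implies (2).

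The functor $\Lat\mapsto\Lat\odot_\delta\Lat$ preserves products and embeddings. It preserves surjections too, because every element has the form $\pr{a,b}$. To prove that (3) implies (1), it therefore suffices to show that each subdirectly irreducible $\Lat$ as in (3) belongs to $\HSP\{\,\C_m\mid m\ge0\,\}$.

Suppose that an identity fails in $\Lat$, and let $X$ be the finite set of values taken by its subterms under a falsifying assignment. By Lemma~\ref{lem:SI}, $X\cup\delta(X)\cup\{0,1\}$ is a chain, which we identify with the underlying chain of some $\C_m$. Each non-zero element of $X$ has the same lower cover in this chain as in $\Lat$. So, by Example~\ref{ex:default}(b), the operations of $\C_m$ and of $\Lat$ agree on arguments from $X$. Hence the identity fails in $\C_m$.

The identity $\partial^{n+1}\top=\bot$ holds in $\K_n$ and corresponds to $\delta^{n+1}1=0$. By Lemma~\ref{lem:SI}, a subdirectly irreducible $\Lat$ as in (3) which satisfies the latter identity is isomorphic to $\C_m$ for some $m\le n$. This is the quotient of $\C_n$ by $\theta_{e_{m+1}}$, and the last assertion follows.
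\end{proof}

\section{Bilattices without bounds}\label{sec:unb}

The representation of interlaced bilattices holds without any bounds \cite{MRS,BJR}. We end by determining how far the same is true of our theorems. In this section embeddings and subalgebras refer to the language without constants.

\begin{prop}\label{prop:embed}
Every semi-interlaced pre-bilattice embeds in a pointed one. The corresponding statements hold for semi-interlaced bilattices and for additive bilattices.
\end{prop}

\begin{proof}
Let $Z=B$ if $\B$ is a pre-bilattice, and $Z=\{\,z\mid\neg z=z\,\}$ if it is a bilattice. For $z\in Z$, let $B_z=\{\,x\mid z\le_k x\,\}$. By (S1), $x\mapsto x\oplus z$ is a $\le_t$-preserving retraction onto $B_z$. So the induced orders make $B_z$ a pointed pre-bilattice $\B_z$, in which a non-empty finite set $X$ has truth join $(\bigvee X)\oplus z$ and truth meet $(\bigwedge X)\oplus z$. It inherits (S1), (S2) and the negation, if there is one. The map $\pi_\bot$ of $\B_z$ is $x\mapsto\pi_z(x)\oplus z$. So, by Theorem~\ref{thm:delta}, $\B_z$ is additive if $\B$ is.

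The sets $\{\,z\in Z\mid z\le_k x\,\}$, for $x\in B$, have the finite intersection property; in the bilattice case, use $x\otimes\neg x\in Z$. Let $U$ be an ultrafilter on $Z$ containing them, and map $\B$ into the ultraproduct $\prod_z\B_z/U$ by $x\mapsto(x\oplus z)_z/U$. Given $x$ and $y$, for $U$-almost all $z$ the set $B_z$ contains $x$, $y$, $x\wedge y$ and $x\vee y$. Hence this map is an embedding.
\end{proof}

Thus (S1) and (S2) axiomatise the subalgebras of the products $\Lat\odot_\rho\M$. For additive bilattices we get an isomorphism theorem. Call a sublattice $S$ of a default lattice \emph{admissible} if, for all $a,b,c,d\in S$, it contains
\[
a\sqcup\delta b\qquad\text{and}\qquad(a\ominus b)\sqcup(c\ominus d)\sqcup\delta(b\sqcap d).
\]
It need not contain $0$ or be closed under $\delta$. When $\delta$ is constantly $0$, every sublattice is admissible.

\begin{thm}\label{thm:unb}
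A bilattice is additive if and only if it is isomorphic to
\[
\{\,(a,b)\in S^2\mid\delta a\le b\text{ and }\delta b\le a\,\},
\]
with the operations of $\Lat\odot_\delta\Lat$, for an admissible sublattice $S$ of some default lattice $\Lat$. In particular, every additive bilattice has a product representation.
\end{thm}

\begin{proof}
Let $S$ be admissible. Then $A\cap S^2=\{\,\pr{a,b}\mid a,b\in S\,\}$, and this set is closed under $\otimes$, $\oplus$ and $\neg$. It is closed under $\vee$, and hence $\wedge$, by \eqref{eq:ops} and the equation $\pr{g,m}=\pr{g\sqcup\delta m,m}$. So it is an additive bilattice, and $(a,b)\mapsto\pr{a,b}$ restricts to a product representation of it on $S\times S$.

Conversely, let $\B$ be additive. By Proposition~\ref{prop:embed} and Theorem~\ref{thm:delta}, we may assume that $\B$ is a subalgebra of some $\Lat\odot_\delta\Lat$. Let $S$ be the sublattice $\{\,a\mid(a,a)\in B\,\}$. If $(a,b)\in B$, then $y=\pr{a,a\sqcap b}\in B$ by \eqref{eq:half}, and $y\oplus\neg y=(a,a)$. So $a\in S$, and by symmetry $b\in S$.

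Now let $a,b\in S$ and $m=a\sqcap b$. Then $B$ contains $(a,a)\vee(m,m)=\pr{a,m}$ and $(b,b)\wedge(m,m)=\pr{m,b}$, and so contains their knowledge join $\pr{a,b}$. Hence $B=A\cap S^2$. Taking the first coordinates of $\pr{a,b}$ and of $\pr{a,b}\vee\pr{c,d}$ shows that $S$ is admissible.
\end{proof}

By contrast, the one standing hypothesis of Theorem~\ref{thm:main} cannot be removed.

\begin{thm}\label{thm:counter}
There is a semi-interlaced bilattice, with a distributive knowledge lattice, which has no product representation.
\end{thm}

\begin{proof}
The set $T=\{\bot,\mbt_1,\mbf_0\}$ is a chain in both orders of $\K_1$:
\[
\bot<_k\mbt_1<_k\mbf_0,\qquad \mbf_0<_t\bot<_t\mbt_1 .
\]
So it forms a semi-interlaced pre-bilattice in which every non-empty subset is a subalgebra. Let $I$ be an uncountable set, and let $\F$ be the pre-bilattice of functions $T^I\to T$ generated by the projections $x_i$, for $i\in I$. Let $\F'$ be $\F$ with its truth order reversed. Then $\F\times\F'$, with $\neg(x,y)=(y,x)$, is a semi-interlaced bilattice whose knowledge lattice is distributive.

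Suppose that it has a product representation. Composing with the first projection gives a surjection $(a,b)\mapsto\pr{a,b}$ from some $\Lat\odot\M$ onto $\F$ which preserves $\oplus$ and $\le_t$. Write $x_i=\pr{a_i,b_i}$ and put $w_{ij}=\pr{a_i,b_j}$. Then, for all $i,j,l\in I$,
\begin{gather}
w_{ij}\oplus x_l=w_{il}\oplus w_{lj},\label{eq:w1}\\
w_{lj}\oplus x_l\le_t x_l\le_t w_{il}\oplus x_l,\qquad w_{lj}\le_k x_l\oplus x_j .\label{eq:w2}
\end{gather}

Fix $i$. For each $j$ choose a finite set $I_j\subseteq I$ such that $w_{ij}$ is generated by the projections indexed by $I_j$. Take a countably infinite $J\subseteq I$, then $l\notin J\cup\bigcup_{j\in J}I_j$, and then $j\in J\setminus I_l$. Thus $j\ne l$, $l\notin I_j$ and $j\notin I_l$. Define $\xi\in T^I$ to be $\bot$ at $l$, $\mbt_1$ at $j$, and $\mbf_0$ elsewhere.

Since $j\notin I_l$, we have $w_{il}(\xi)\in\{\bot,\mbf_0\}$. By \eqref{eq:w2}, $\bot\le_t w_{il}(\xi)$, and so $w_{il}(\xi)=\bot$. Again by \eqref{eq:w2}, $w_{lj}(\xi)\le_t\bot$ and $w_{lj}(\xi)\le_k\mbt_1$, so $w_{lj}(\xi)=\bot$. Now \eqref{eq:w1} gives $w_{ij}(\xi)=\bot$. But $l\notin I_j$, so $w_{ij}(\xi)\in\{\mbt_1,\mbf_0\}$, a contradiction.
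\end{proof}

\end{document}
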